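\documentclass[reqno,english]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.3in]{geometry}
\usepackage[bookmarks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Ls}{\mathsf{L}}
\newcommand{\Cs}{\mathsf{C}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\MSE}{\mathsf{MSE}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\xbar}{\bar{x}}
\newcommand{\ybar}{\bar{y}}
\newcommand{\abar}{\bar{a}}
\newcommand{\rin}{\mathrel{\hat{\epsilon}}}
\newcommand{\gen}[1]{\langle #1\rangle}

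\begin{document}

\title[Period three implies paradox]{Period three implies paradox: the real-valued logics that admit full comprehension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{naive set theory, real-valued logic, fixed points, interval dynamics}
\subjclass[2020]{03E70, 03B50, 03C66, 37E05, 47H10}

\begin{abstract}
We determine which real-valued logics are consistent with the full comprehension scheme. For any family of continuous connectives on $[0,1]$ that includes $\min$, $\max$, and the constants, with $\inf$ and $\sup$ as quantifiers, full comprehension has a model if and only if no definable unary connective has a point of period three. Equivalently, the recently discovered inconsistency of Cantor-\L ukasiewicz set theory is the only obstruction. For a general closed set of truth values, the one further obstruction is Russell's paradox. As an application, if the additional connective is $\lambda x(1-x)$, then comprehension is consistent exactly when $\lambda$ is at most the Feigenbaum parameter $3.5699\ldots$. The main tool is an approximate fixed point theorem for arbitrary powers of the set of truth values. We also characterize the logics in which comprehension always has standard models, and we give a natural logic in which it is consistent but does not.
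\end{abstract}

\maketitle

\section*{Introduction}

Russell's paradox shows that, in the presence of full comprehension, every unary connective must have a fixed point. Continuous maps of $[0,1]$ always do, and in 1957 Skolem \cite{Skolem} conjectured that full comprehension is consistent in $[0,1]$-valued \L ukasiewicz logic. Skolem, Chang \cite{Chang}, and Fenstad \cite{Fenstad} verified this for restricted classes of formulas. A proof of the whole conjecture by White \cite{White} turned out to contain a gap \cite{Terui}, and Sanada \cite{Sanada} has now shown that the theory in question, Cantor-\L ukasiewicz set theory, is inconsistent. So continuity of the connectives is not enough, and the question behind Skolem's conjecture remains: which real-valued logics admit full comprehension?

One response to the paradoxes is to keep all continuous connectives and ask for less comprehension. This is the route taken in Hanson's metric set theory $\MSE$ \cite{Hanson}, which was the starting point for this paper. There a formula determines a set only up to a margin of error, and models arise as limits of structures that satisfy the axioms approximately. We will build models by a limit of this kind as well, but we insist on exact comprehension for all formulas and let the connectives vary.

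Two familiar methods give models of full comprehension. If all connectives are monotone for a suitable partial order, one can take a least fixed point, as in the work of Brady \cite{Brady}, Gilmore \cite{Gilmore}, and Kripke \cite{Kripke}. If all connectives are non-expansive, one can apply a metric fixed point theorem, such as that of Sine \cite{Sine} and Soardi \cite{Soardi}. In the other direction, besides Sanada's theorem, there is Moh's paradox for the finite-valued \L ukasiewicz logics \cite{Moh}. The corresponding classification problem for truth predicates was posed by Gupta and Belnap \cite{GB}, and Mart\'inez Fern\'andez \cite{MF} solved its propositional form for three truth values with constants. We know of no earlier classification for continuum-valued logics.

We give a complete answer for logics whose truth values form a closed subset of $[0,1]$, whose connectives are continuous and include $\min$ and $\max$, and whose quantifiers are $\inf$ and $\sup$. Call a function built from connectives and constants a \emph{polynomial}. Our main result (Theorem~\ref{thm:main}) is the following.
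\begin{quote}
\emph{Full comprehension has a model if and only if every unary polynomial has a fixed point and no unary polynomial has a point of period three.}
\end{quote}
On $[0,1]$ the first condition is automatic, so period three is the whole story. The connectives may have any arity, and there may be infinitely many of them. When the criterion holds, there is a model with abstraction terms. When it fails, there is no model even of the approximate, term-free scheme, and this is because either classical logic or \L ukasiewicz logic occurs in the given logic as what we call a \emph{minor}. The classification without truth constants follows easily (Corollary~\ref{cor:no-constants}).

Period three is the best-known criterion for chaos on the interval \cite{LY}, and Mar and Grim \cite{MG} observed that the truth functions of self-referential sentences can be chaotic under iteration. Our theorem shows that chaos is precisely what makes comprehension inconsistent. For instance, the logic with one additional unary connective $f$ admits comprehension if and only if $f$ has zero topological entropy (Theorem~\ref{thm:entropy}). In the logistic family the boundary of consistency is therefore the Feigenbaum parameter. We also find that the non-expansive connectives form a maximal logic admitting comprehension (Proposition~\ref{prop:nonexpansive}).

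Most of the work lies in showing that the absence of one small configuration is enough to produce a model. We take a minimal box of partial valuations that is invariant \emph{up to an error $\e$}. If the box is not a point, then it generates a relation on truth values that cannot be halved and that is stable under perturbation. A maximal congruence not containing this relation then has an interval on which every continuous function is approximately a polynomial. The use of minimal invariant sets goes back to Kirk \cite{Kirk}, and relations that cannot be halved are the \emph{inaccessible} distances of Jawhari, Misane, and Pouzet \cite{JMP} (see also \cite{KP}). The new points are that allowing an error forces stability and that stability forces a minor.

Finally, Restall \cite{Restall} and H\'ajek \cite{Hajek} showed that self-reference in \L ukasiewicz logic is incompatible with standard natural numbers, and Hanson found a related failure of well-foundedness in ultrametric models of $\MSE$. We prove that a logic has standard models of comprehension over every ground structure if and only if it has no non-trivial inaccessible relation at all (Theorem~\ref{thm:standard}). This divides real-valued logics into three classes, and each of them contains a logic given by the negation $1-x$ and a common fuzzy conjunction. With $\min$ there are always standard models. With the Hamacher product, comprehension is consistent but need not have standard models. With the ordinary product it is inconsistent (Proposition~\ref{prop:products}).

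\section{Specification of the theories}
\label{sec:spec}

We work in $\mathsf{ZFC}$. Distances between tuples of reals are taken in the max metric.

\subsection{Logics and polynomials}

\begin{defn}
A \emph{logic} is a pair $\Ls=(\Omega,F)$, where $\Omega$ is a non-empty closed subset of $[0,1]$ and $F$ is a set of continuous finitary operations on $\Omega$ that contains binary $\min$ and $\max$. The members of $F$ are the \emph{connectives}. A \emph{polynomial} is a function $\Omega^n\to\Omega$ obtained by composing connectives, projections, and constant functions.

We write $\Cs$ for the logic on $[0,1]$ that has all continuous operations as connectives.
\end{defn}

For $l\leq u$ in $\Omega$, the \emph{interval} $[l,u]$ is always computed in $\Omega$. The polynomial $\kappa_{l,u}(t)=\max(l,\min(t,u))$ retracts $\Omega$ onto it. A unary polynomial $p$ \emph{takes $(a,b)$ to $(c,d)$} if $p(a)=c$ and $p(b)=d$. It \emph{has period three} if it cyclically permutes three distinct points.

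\subsection{Comprehension}

\emph{Formulas} are built from atomic formulas $x\rin y$ and constants $r\in\Omega$ by means of the connectives and the quantifiers $\inf_x$ and $\sup_x$. A \emph{structure} is a non-empty set $M$ together with a function $m:M^2\to\Omega$, which interprets $\rin$. Every formula $\varphi(\xbar)$ then defines a function $\varphi^M$ from tuples of $M$ to $\Omega$.

\begin{defn}
A structure $M$ is a \emph{model of $\NC(\Ls)$}, naive comprehension in $\Ls$, if for every formula $\varphi(x,\ybar)$ and every $\abar\in M$, there is a $b\in M$ such that
\[
m(c,b)=\varphi^M(c,\abar)\quad\text{for all }c\in M.
\]
It is a \emph{weak model} if for all such $\varphi$ and $\abar$ and every $\e>0$, there is a $b\in M$ such that $|m(c,b)-\varphi^M(c,\abar)|\leq\e$ for all $c\in M$.
\end{defn}

The weak notion is what the usual comprehension axioms express in \L ukasiewicz logic, where an existential quantifier need not be witnessed.

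There is also a stronger notion. Extend the syntax by letting $\{x:\varphi\}$ be a term whenever $\varphi$ is a formula, and by allowing terms in atomic formulas. Expressions are identified up to renaming of bound variables. An \emph{interpretation of terms} in $M$ gives an element $t^\sigma\in M$ for each term $t$ and each assignment $\sigma$ of the variables. We require that $t^\sigma$ depend only on the values of the free variables of $t$, that $x^\sigma=\sigma(x)$, and that $(t[s/y])^\sigma=t^{\sigma[y\mapsto s^\sigma]}$. A \emph{model with abstraction terms} is a structure with an interpretation of terms such that $m(c,\{x:\varphi\}^\sigma)$ is always the value of $\varphi$ under $\sigma[x\mapsto c]$.

We will use the following standard form of \L o\'s's theorem.

\begin{lem}\label{lem:los}
Let $(M_n,m_n)_{n\in\Nb}$ be structures and let $\Uc$ be a non-principal ultrafilter on $\Nb$. Let $M=\prod_nM_n$ and $m(a,b)=\lim_{\Uc}m_n(a_n,b_n)$. Then $\varphi^M(\abar)=\lim_{\Uc}\varphi^{M_n}(\abar_n)$ for every formula $\varphi$. The same holds with further predicates, interpreted by limits, and with terms, interpreted coordinatewise. In particular, if $\NC(\Ls)$ has a weak model, then it has a model.
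\end{lem}
\begin{proof}
Use induction on $\varphi$. Connectives commute with limits by continuity. For a quantifier, choose in $M_n$ an element that comes within $2^{-n}$ of the infimum or supremum. For the last statement, let each $M_n$ be the given weak model and choose $b_n$ with error at most $2^{-n}$.
\end{proof}

\subsection{Minors and the classification}

\begin{defn}
Let $T$ be $\{0,1\}$ or $[0,1]$. A \emph{minor} of $\Ls$ is a continuous non-decreasing surjection $\mu:\Omega\to T$ such that for every continuous $g:T^n\to T$ and every $\e>0$, there is a polynomial $p$ with
\[
|\mu(p(x_1,\dots,x_n))-g(\mu(x_1),\dots,\mu(x_n))|\leq\e\quad\text{for all }\xbar\in\Omega^n.
\]
We call $\mu$ a \emph{classical minor} if $T=\{0,1\}$ and a \emph{\L ukasiewicz minor} if $T=[0,1]$.\footnote{The name reflects the fact that the polynomials of \L ukasiewicz logic are uniformly dense among the continuous operations on $[0,1]$. See \cite[Sec.~7]{Hanson}.}
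\end{defn}

\begin{thm}\label{thm:main}
For any logic $\Ls$, the following are equivalent.
\begin{enumerate}
\item $\NC(\Ls)$ has a model with abstraction terms.
\item $\NC(\Ls)$ has a weak model.
\item $\Ls$ has neither a classical minor nor a \L ukasiewicz minor.
\item Every unary polynomial has a fixed point, and no unary polynomial has period three.
\end{enumerate}
\end{thm}

When these conditions hold, we say that $\NC(\Ls)$ is \emph{consistent}. The proof occupies Sections~\ref{sec:relations}--\ref{sec:paradox}.

\section{Invariant relations and minors}
\label{sec:relations}

Fix a logic $\Ls=(\Omega,F)$.

\subsection{Inaccessible and critical relations}

For binary relations $R$ and $S$ on $\Omega$, we write $R^{-1}$ for the converse of $R$, $RS$ for the set of $(x,z)$ such that $(x,y)\in R$ and $(y,z)\in S$ for some $y$, and $R[x]$ for $\{y:(x,y)\in R\}$. We write $\Delta$ for equality. An operation $f$ \emph{preserves} $R$ if $(f(\xbar),f(\ybar))\in R$ whenever $(x_i,y_i)\in R$ for all $i$.

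\begin{defn}
$\Rc$ is the set of closed reflexive relations on $\Omega$ that are preserved by every connective. For $Y\subseteq\Omega^2$, $\gen{Y}$ is the least member of $\Rc$ containing $Y$.
\end{defn}

For example, $\leq$ belongs to $\Rc$ if all connectives are non-decreasing, and the relation $|x-y|\leq t$ belongs to $\Rc$ if all connectives are non-expansive. By reflexivity, the members of $\Rc$ are preserved by all polynomials.

\begin{lem}\label{lem:basic}\leavevmode
\begin{enumerate}
\item $\Rc$ is closed under intersections, converses, products, and closures of unions of non-empty chains. For $R,S\in\Rc$ we have $R\cup S\subseteq RS$.
\item $\gen{\{(a,b)\}}$ is the closure of $\{(p(a),p(b)):p\text{ a unary polynomial}\}$.
\item If $(a,b)\in R\in\Rc$ and either $a\leq a'\leq b'\leq b$ or $a\geq a'\geq b'\geq b$, then $(a',b')\in R$. In particular, $R[a]$ is an interval containing $a$.
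\end{enumerate}
\end{lem}
\begin{proof}
Products of closed relations are closed by compactness, and the closure of a preserved relation is preserved by continuity. This gives (1) and (2). For (3), apply the retraction onto the interval between $a'$ and $b'$.
\end{proof}

\begin{defn}
Fix $\delta\in\Rc$.
\begin{itemize}
\item $\delta$ is \emph{inaccessible} if for every $R\in\Rc$, $\delta\subseteq R^{-1}R$ implies $\delta\subseteq R$.
\item $\delta$ is \emph{robust} if there is an $\e>0$ such that for every $R\in\Rc$, if each pair in $\delta$ is within distance $\e$ of a pair in $R$, then $\delta\subseteq R$.
\item $\delta$ is \emph{critical} if it is inaccessible, robust, and different from $\Delta$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:words}
If $\delta$ is inaccessible, $R\in\Rc$, and $\delta$ is contained in a finite product of copies of $R$ and $R^{-1}$, then $\delta\subseteq R$. In particular, $\delta$ is symmetric.
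\end{lem}
\begin{proof}
The relation $S=R^{-1}R$ is symmetric and contains $R$ and $R^{-1}$, so $\delta\subseteq S^{2^n}$ for some $n$. Since $S^{2^{k+1}}=(S^{2^k})^{-1}S^{2^k}$, applying inaccessibility $n$ times gives $\delta\subseteq S$. One more application gives $\delta\subseteq R$. For symmetry, take $R=\delta^{-1}$.
\end{proof}

\begin{prop}\label{prop:three-critical}
If some unary polynomial has period three, then there is a critical relation.
\end{prop}
\begin{proof}
Let $q$ cyclically permute $a<b<c$. Reversing the order of $\Omega$ if necessary, we may assume that $q(a)=b$, $q(b)=c$, and $q(c)=a$. Let $\delta=\gen{[a,c]^2}$.

The map $q$ cyclically permutes the pairs $(a,b)$, $(b,c)$, $(c,a)$, and likewise their converses. By Lemma~\ref{lem:basic}(3), a member of $\Rc$ containing $(c,a)$ contains $(c,b)$, and one containing $(a,c)$ contains $(a,b)$. So any $R\in\Rc$ that contains one of these six pairs contains all of them, and hence contains $\delta$.

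Suppose that $\delta\subseteq R^{-1}R$, and find $x$ with $(x,a),(x,c)\in R$. If $x\leq b$, then $(b,c)\in R$, and if $x\geq b$, then $(b,a)\in R$. So $\delta$ is inaccessible.

Choose a positive $\e<\min(b-a,c-b)$ such that $q(c')\leq b$ whenever $|c'-c|\leq\e$. Suppose that $R\in\Rc$ contains a pair $(a',c')$ within $\e$ of $(a,c)$. Then $R$ contains $(b,c')$, hence $(c,q(c'))$, and hence $(c,b)$. So $\delta$ is robust.
\end{proof}

\subsection{From critical relations to minors}

We need the lattice form of the Stone-Weierstrass theorem.

\begin{fact}[{\cite{Stone}}]\label{fact:stone}
Let $X$ be a compact Hausdorff space and let $\mathcal{P}\subseteq C(X,\Rb)$ be closed under $\min$ and $\max$. If $G\in C(X,\Rb)$ can be approximated arbitrarily well at each pair of points of $X$ by members of $\mathcal{P}$, then $G$ is a uniform limit of members of $\mathcal{P}$.
\end{fact}

\begin{prop}\label{prop:critical-minor}
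If there is a critical relation, then $\Ls$ has a minor.
\end{prop}
\begin{proof}
Let $\delta$ be critical, with robustness witnessed by $\e$. Consider a non-empty chain in $\Rc$. If the closure of its union contains $\delta$, then the open $\e$-neighborhoods of its members cover the compact set $\delta$. One of these neighborhoods therefore contains $\delta$, and so some member of the chain contains $\delta$. Since $\delta\not\subseteq\Delta$, Zorn's lemma gives a $\theta\in\Rc$ that is maximal subject to $\delta\not\subseteq\theta$.

By inaccessibility, $\delta\not\subseteq\theta^{-1}\theta$. Hence $\theta^{-1}\theta=\theta$, and $\theta$ is an equivalence relation. Its classes are intervals. As $\delta$ and $\theta$ are symmetric, there is a pair $(a,b)\in\delta\setminus\theta$ with $a<b$. Let $K=[a,b]$, so that $K^2\subseteq\delta$.

If $K$ contains two adjacent points that are not $\theta$-equivalent, replace $K$ by the interval consisting of these two points and let $T=\{0,1\}$. Otherwise the ordered set $K/\theta$ is densely ordered. It has distinct endpoints, it is complete, and the classes of the points in a countable dense subset of $K$ are order-dense in it. So it is order-isomorphic to $T=[0,1]$. In either case, let $\mu:\Omega\to T$ be the retraction onto $K$ followed by the map $K\to K/\theta\cong T$. Then $\mu$ is non-decreasing, is constant on $\theta$-classes, and maps $K$ onto $T$. It is also continuous. This is clear in the first case, and in the second a non-decreasing surjection onto $[0,1]$ can have no jumps.

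Fix a continuous $g:T^n\to T$ and let $G(\xbar)=g(\mu(x_1),\dots,\mu(x_n))$. The functions $\mu\circ p$, for $p$ an $n$-ary polynomial, are closed under $\min$ and $\max$. By Fact~\ref{fact:stone}, it is enough to approximate $G$ at two given points $\xbar$ and $\ybar$. Choose $s,t\in K$ with $\mu(s)=G(\xbar)$ and $\mu(t)=G(\ybar)$. If $G(\xbar)=G(\ybar)$, the constant $s$ works. Otherwise $(x_j,y_j)\notin\theta$ for some $j$. Let $R=\gen{\{(x_j,y_j)\}}$. The relation $\theta R\theta\in\Rc$ properly contains $\theta$, so it contains $\delta$, and in particular $(s,t)$. Hence there is a pair $(s',t')\in R$ with $\mu(s')=G(\xbar)$ and $\mu(t')=G(\ybar)$. By Lemma~\ref{lem:basic}(2), $(s',t')$ is a limit of pairs $(p(x_j),p(y_j))$ with $p$ a unary polynomial. Since $\mu$ is continuous, we are done.
\end{proof}

\subsection{From minors to period three}

\begin{lem}\label{lem:transport}
Let $\mu$ be a \L ukasiewicz minor. If $\mu(x)\neq\mu(y)$ and $\mu(s),\mu(t)\in(0,1)$, then some unary polynomial takes $(x,y)$ to $(s,t)$.
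\end{lem}
\begin{proof}
By symmetry, assume that $s\leq t$. Approximating a continuous function that sends $\mu(x)$ to $0$ and $\mu(y)$ to $1$ gives a polynomial $p$ with $p(x)<s$ and $p(y)>t$. Now use $\kappa_{s,t}\circ p$.
\end{proof}

\begin{lem}\label{lem:glue}
Let $a<b<c$. If there are unary polynomials taking $(a,b)$ to $(b,c)$ and $(b,c)$ to $(c,a)$, then some unary polynomial has period three.
\end{lem}
\begin{proof}
Call these polynomials $p_1$ and $p_2$. Then $x\mapsto\min(p_1(\min(x,b)),p_2(\max(x,b)))$ sends $a$ to $b$, $b$ to $c$, and $c$ to $a$.
\end{proof}

\begin{prop}\label{prop:minor-three}
If $\Ls$ has a classical minor, then some unary polynomial has no fixed point. If $\Ls$ has a \L ukasiewicz minor, then some unary polynomial has period three.
\end{prop}
\begin{proof}
In the first case there is a polynomial $p$ with $\mu\circ p=1-\mu$. In the second, choose $a<b<c$ with distinct $\mu$-values in $(0,1)$ and apply Lemmas~\ref{lem:transport} and~\ref{lem:glue}.
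\end{proof}

\section{Constructing models}
\label{sec:models}

\subsection{Approximate fixed points}

\begin{defn}
Let $I$ be any set. A function $g:\Omega^I\to\Omega$ is \emph{compatible} if it preserves every member of $\Rc$. A map $J:\Omega^I\to\Omega^I$ is \emph{compatible} if each of its coordinates $J_i$ is. For $\e\geq0$, an \emph{$\e$-fixed point} of $J$ is an $x\in\Omega^I$ with $|J_i(x)-x_i|\leq\e$ for all $i\in I$.
\end{defn}

Projections and constants are compatible, and compatible functions are closed under the connectives. They are also closed under arbitrary non-empty infima and suprema, because these are pointwise limits of finite minima and maxima and the members of $\Rc$ are closed. In particular, a compatible map need not be continuous in the product topology.

\begin{thm}\label{thm:box}
Let $\e\geq0$, and suppose that some compatible $J:\Omega^I\to\Omega^I$ has no $\e$-fixed point. Then there is an inaccessible relation $\delta\neq\Delta$. If $\e>0$, then $\delta$ can be taken to be critical.
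\end{thm}
\begin{proof}
A \emph{box} is a product $B=\prod_{i}B_i$ of non-empty intervals $B_i=[l_i,u_i]$. Call it \emph{stable} if
\[
l_i-\e\leq J_i(x)\leq u_i+\e\quad\text{for all }x\in B\text{ and }i\in I.
\]
The box $\Omega^I$ is stable, and the intersection of a chain of stable boxes is a stable box. Let $B$ be a minimal stable box. It is not a single point, since $J$ has no $\e$-fixed point. So
\[
\delta\coloneqq\Bigl\langle\bigcup_{i\in I}B_i^2\Bigr\rangle
\]
is different from $\Delta$. Write $\kappa_i$ for the retraction onto $B_i$, and let $p_i=\inf J_i(B)$ and $q_i=\sup J_i(B)$.

\medskip
\noindent\emph{Claim.} For $a,b\in\Omega$, if $a\leq p_i+\e$, then $\kappa_i(a)=l_i$, and if $b\geq q_i-\e$, then $\kappa_i(b)=u_i$.

\smallskip
\noindent\emph{Proof of claim.} By stability, $l_i\leq p_i+\e$. Hence $\kappa_i(a)\leq\max(l_i,a)\leq p_i+\e$. Replacing $B_i$ by $[\kappa_i(a),u_i]$ therefore yields a stable box, and minimality gives $\kappa_i(a)=l_i$. The second statement is dual.\hfill$\square_{\text{claim}}$

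\medskip
We first show that $\delta$ is inaccessible. Suppose that $R\in\Rc$ and $\delta\subseteq R^{-1}R$. Let
\[
C_i=\{c\in B_i:(c,l_i)\in R\text{ and }(c,u_i)\in R\}.
\]
Since $(l_i,u_i)\in R^{-1}R$, some $c\in\Omega$ satisfies $(c,l_i),(c,u_i)\in R$, and then $\kappa_i(c)\in C_i$. By Lemma~\ref{lem:basic}(3), $C_i$ is an interval and $C_i\times B_i\subseteq R$. So $C=\prod_iC_i$ is a box contained in $B$.

Fix $x\in C$. By compatibility, $(J_i(x),J_i(y))\in R$ for all $y\in B$. Since $R$ is closed, it contains $(J_i(x),p_i)$ and $(J_i(x),q_i)$. Applying $\kappa_i$ and the claim, we get $\kappa_i(J_i(x))\in C_i$. This point is within $\e$ of $J_i(x)$, because $B$ is stable. Hence $C$ is stable, and so $C=B$. It follows that $B_i^2\subseteq R$ for all $i$, that is, $\delta\subseteq R$.

Now assume that $\e>0$. For $x,y\in B$, compatibility gives $(J_i(x),J_i(y))\in\delta$, so $\delta$ contains $(p_i,q_i)$ and $(q_i,p_i)$. Suppose that every pair in $\delta$ is within $\e$ of a pair in $R\in\Rc$. Apply $\kappa_i$ to pairs of $R$ that are within $\e$ of $(p_i,q_i)$ and of $(q_i,p_i)$. By the claim, $R$ contains $(l_i,u_i)$ and $(u_i,l_i)$, and hence all of $B_i^2$. As $i$ was arbitrary, $\delta\subseteq R$. So $\delta$ is robust.
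\end{proof}

\subsection{Term structures}
\label{sec:terms}

It costs nothing to allow predicates other than membership in the construction, and we will need them in Section~\ref{sec:standard}.

\begin{defn}
Add any set of predicate symbols to the language with abstraction terms, and let $\Tc$ be the set of closed terms of the resulting language. A \emph{ground structure} consists of such a language and a function $\Tc^n\to\Omega$ for each of its new $n$-ary symbols.

Given a ground structure and $m:\Tc^2\to\Omega$, we regard $(\Tc,m)$ as a structure in which terms are interpreted by substitution, and we write $\varphi^m$ for the value of a sentence $\varphi$. We say that $m$ is an \emph{$\e$-model} if
\[
|m(t,\{x:\varphi\})-\varphi[t/x]^m|\leq\e
\]
for all closed terms $t$ and $\{x:\varphi\}$. A \emph{standard model} is a $0$-model.
\end{defn}

\begin{lem}\label{lem:jump}
For any ground structure, there is a compatible map whose $\e$-fixed points are exactly the $\e$-models, for every $\e\geq0$.
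\end{lem}
\begin{proof}
Every closed term is an abstraction term. Let $I=\Tc^2$ and $J_{(t,\{x:\varphi\})}(m)=\varphi[t/x]^m$. We need to know that $m\mapsto\psi^m$ is compatible for every sentence $\psi$. This follows by induction on the number of connectives and quantifiers of $\psi$ that occur outside terms. An atomic sentence gives a projection or a constant, and a quantifier gives an infimum or supremum of instances.
\end{proof}

\begin{prop}\label{prop:model}
If there is no critical relation, then every ground structure has an $\e$-model for every $\e>0$, and $\NC(\Ls)$ has a model with abstraction terms.
\end{prop}
\begin{proof}
The first statement follows from Theorem~\ref{thm:box} and Lemma~\ref{lem:jump}. For the second, let $m_n$ be a $2^{-n}$-model over some fixed ground structure, and apply Lemma~\ref{lem:los} to the structures $(\Tc,m_n)$. The requirements on an interpretation of terms hold in each coordinate, and the error in comprehension vanishes in the limit.
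\end{proof}

The ground predicates are unconstrained. They may include identity of terms and a copy of any classical structure, whose first-order theory is then preserved in the resulting model.

\section{The two paradoxes}
\label{sec:paradox}

\subsection{Inconsistency in the presence of a minor}

The first obstruction is Russell's.

\begin{lem}\label{lem:russell}
If $\NC(\Ls)$ has a weak model, then every unary polynomial $p$ has a fixed point.
\end{lem}
\begin{proof}
If $b$ witnesses comprehension for $p(x\rin x)$ with error $\e$, then $|m(b,b)-p(m(b,b))|\leq\e$. Now use continuity of $p$ and compactness of $\Omega$.
\end{proof}

The second is the inconsistency of comprehension in the full logic $\Cs$. For models with abstraction terms, this follows from Sanada's theorem \cite{Sanada}. We need it for structures that carry no terms, so we give a direct semantic proof. The third step is the usual recursion theorem of naive set theory (see, e.g., \cite{Cantini}), adapted to pairs that are not unique.

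\begin{prop}\label{prop:full}
$\NC(\Cs)$ has no weak model.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:los}, it is enough to rule out a model $M$. By a \emph{class} we mean a function $M\to[0,1]$ that is defined by a formula with parameters. The classes are exactly the functions $m(-,z)$ for $z\in M$, so formulas can quantify over classes.

\medskip
\noindent\emph{Equality.} Let $E(x,y)=1-\sup_z|m(x,z)-m(y,z)|$. If some class takes different values at $a$ and $b$, then, after composing with a connective, some class takes the values $0$ and $1$ there, so $E(a,b)=0$. Otherwise $E(a,b)=1$, and $m(a,c)=m(b,c)$ and $m(c,a)=m(c,b)$ for all $c$. Identifying such elements does not change the values of formulas. We may therefore assume that $E$ is the characteristic function of equality.

\medskip
\noindent\emph{Pairs.} Let $h_{uv}(x)=\frac13E(x,u)+\frac23E(x,v)$ and
\[
P(w,u,v)=\max\bigl(0,\,1-6\sup_x|m(x,w)-h_{uv}(x)|\bigr).
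\]
For distinct pairs $(u,v)$, the classes $h_{uv}$ are at uniform distance at least $\frac13$. So for each $w$ there is at most one pair $(u,v)$ with $P(w,u,v)>0$. For each $(u,v)$ there is a $w$ with $P(w,u,v)=1$.

Let $S(w,u)=P(w,u,u)$. If $S(w,u)>0$, we call $u$ the \emph{predecessor} of $w$ and denote it by $w^-$. Fix $o\in M$ with $m(-,o)=0$. Then $o$ has no predecessor.

\medskip
\noindent\emph{Recursion.} Let $\Phi(u;X)$ be a formula with parameters and an extra unary predicate symbol $X$. We claim that some class $X$ satisfies $X(u)=\Phi(u;X)$ for all $u$. Let $A(u,z)=\sup_w\min(P(w,u,z),m(w,z))$, and find $b$ such that
\[
m(w,b)=\sup_{u,z}\min\bigl(P(w,u,z),\Phi(u;A(-,z))\bigr)
\]
for all $w$. Let $X=A(-,b)$. Whenever $P(w,u,b)>0$, we have $m(w,b)=\min(P(w,u,b),\Phi(u;X))$. Since $P(w,u,b)=1$ for some $w$, it follows that $X(u)=\Phi(u;X)$.

\medskip
\noindent\emph{The contradiction.} For $0\leq k\leq4$, let $\chi_k(t)=\min(1,\max(0,5t-k))$. Thus $\chi_k(t)>0$ exactly when $t>\frac k5$, and $\chi_k(t)=1$ exactly when $t\geq\frac{k+1}5$. For a class $Z$, let
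\[
U(Z)=\inf_w\max\Bigl(1-\chi_0(Z(w)),\ \sup_u\min\bigl(\chi_0(S(w,u)),\chi_2(Z(u))\bigr)\Bigr).
\]
This measures the degree to which every member of $Z$ has a predecessor in $Z$. We use two of its properties.
\begin{enumerate}[(a)]
\item If $U(Z)>0$ and $Z(w)\geq\frac15$, then $w^-$ exists and $Z(w^-)>\frac25$.
\item If every $w$ with $Z(w)>0$ has a predecessor satisfying $S(w,w^-)\geq\frac15$ and $Z(w^-)\geq\frac35$, then $U(Z)=1$.
\end{enumerate}
Let $G$ be the class $G(w)=\sup_Z\min(U(Z),\chi_1(Z(w)))$. By (a), $G(o)=0$. By recursion, there is a class $X$ such that
\[
X(w)=\max\Bigl(\min(E(w,o),1-s),\ \sup_u\min\bigl(\chi_1(S(w,u)),\chi_3(X(u))\bigr)\Bigr),
\]
where $s$ abbreviates $\sup_v\min(\chi_4(X(v)),1-G(v))$. This equation gives the following.
\begin{enumerate}[(a),start=3]
\item If $X(w)>0$ and either $w\neq o$ or $s=1$, then $w^-$ exists, $S(w,w^-)>\frac15$, and $X(w^-)>\frac35$.
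\end{enumerate}

If $s=0$, then $X(o)=1$, and so $s=1$. If $s=1$, then $U(X)=1$ by (b) and (c). Hence $G(v)=1$ whenever $X(v)>\frac45$, and so $s=0$. Therefore $0<s<1$.

Since $s>0$, there is a $w$ with $X(w)>\frac45$ and $G(w)<1$. Choose $w'$ with $S(w',w)=1$. Then $X(w')=1$, and since $s<1$, we have $G(w')>0$. So there is a class $Z$ with $U(Z)>0$ and $Z(w')>\frac15$. By (a), $Z(w)>\frac25$.

Let $Z'=\min(\chi_1\circ Z,X)$, and suppose that $Z'(v)>0$. Then $Z(v)>\frac15$, so by (a), $v^-$ exists and $\chi_1(Z(v^-))=1$. In particular $v\neq o$, so (c) gives $S(v,v^-)>\frac15$ and $Z'(v^-)=X(v^-)>\frac35$. Hence $U(Z')=1$ by (b). But $Z'(w)=X(w)>\frac45$, so $G(w)=1$, which is a contradiction.
\end{proof}

\begin{lem}\label{lem:transfer}
If $(M,m)$ is a weak model of $\NC(\Ls)$ and $\mu$ is a \L ukasiewicz minor of $\Ls$, then $M'=(M,\mu\circ m)$ is a weak model of $\NC(\Cs)$.
\end{lem}
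\begin{proof}
We first check by induction that for each $\Cs$-formula $\varphi$ and each $\e>0$, there is an $\Ls$-formula $\psi$ with $|\mu\circ\psi^M-\varphi^{M'}|\leq\e$ everywhere. This is clear for atomic formulas and constants. For a connective $g$, use the uniform continuity of $g$ and a polynomial provided by the definition of a minor. For quantifiers, note that $\mu$ is continuous and non-decreasing and so commutes with non-empty infima and suprema.

Now apply weak comprehension in $M$ to $\psi$ and use the uniform continuity of $\mu$.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (1) implies (2). Assume (2). There is no classical minor by Proposition~\ref{prop:minor-three} and Lemma~\ref{lem:russell}, and there is no \L ukasiewicz minor by Lemma~\ref{lem:transfer} and Proposition~\ref{prop:full}. So (3) holds. If (3) holds, then there is no critical relation by Proposition~\ref{prop:critical-minor}, and (1) follows from Proposition~\ref{prop:model}.

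Thus (1)--(3) are equivalent to each other and to the absence of a critical relation. They imply (4) by Lemma~\ref{lem:russell} and Proposition~\ref{prop:three-critical}. Finally, (4) implies (3) by Proposition~\ref{prop:minor-three}.
\end{proof}

Our inclusion of all truth constants is harmless, because comprehension with parameters makes the values that a model actually uses available as constants. A \emph{subalgebra} is a non-empty closed $\Omega'\subseteq\Omega$ that is closed under $F$. The \emph{spectrum} of a structure is the closure of the range of $m$.

\begin{cor}\label{cor:no-constants}
Restrict the comprehension scheme to formulas without truth constants. The spectra of the weak models of this scheme, and likewise of its models, are exactly the subalgebras $\Omega'$ for which the logic $(\Omega',F)$ satisfies condition (4) of Theorem~\ref{thm:main}.
\end{cor}
\begin{proof}
A model of $\NC(\Omega',F)$ satisfies the restricted scheme and has spectrum $\Omega'$. Conversely, let $\Omega'$ be the spectrum of a weak model $M$ of the restricted scheme. Comprehension for the formulas $f(a_1\rin b_1,\dots,a_n\rin b_n)$, together with continuity, shows that $\Omega'$ is closed under each $f\in F$. A formula with constants from $\Omega'$ can be uniformly approximated by replacing each constant with an atomic formula $a\rin b$ of nearby value. So $M$ is a weak model of $\NC(\Omega',F)$, and Theorem~\ref{thm:main} applies.
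\end{proof}

Unlike the models of $\MSE$ and those of \cite{Brady}, our models are not built to be extensional. This leaves the following question.

\begin{quest}
If $\NC(\Ls)$ is consistent, does it have a model in which $m(-,a)=m(-,b)$ implies $a=b$?
\end{quest}

\section{Standard models}
\label{sec:standard}

The limit taken in Proposition~\ref{prop:model} adds non-standard elements to the ground structure. We now determine when this can be avoided. The property that every ground structure has a standard model is the analog for comprehension of the fixed-point property of Gupta and Belnap \cite{GB}.

It is immediate from the definition that a union of inaccessible relations generates an inaccessible relation. So every $R\in\Rc$ contains a largest inaccessible relation, which we denote by $R^\infty$.

\begin{lem}\label{lem:core}
If $R,S\in\Rc$ and $\gamma\subseteq RS$ is inaccessible, then $\gamma\subseteq R^\infty S$.
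\end{lem}
\begin{proof}
Let $Q$ be the intersection of all $Q'\in\Rc$ with $\gamma\subseteq Q'S$. Given $(y,z)\in\gamma$, let $t$ be the point of the interval $S^{-1}[z]$ nearest to $y$. For each such $Q'$, the interval $Q'[y]$ contains $y$ and meets $S^{-1}[z]$, so it contains $t$. Hence $\gamma\subseteq QS$.

Since $Q\subseteq R$, it remains to show that $Q$ is inaccessible. If $P\in\Rc$ and $Q\subseteq P^{-1}P$, then
\[
\gamma\subseteq P^{-1}PS\subseteq(PS)^{-1}(PS).
\]
So $\gamma\subseteq PS$, and therefore $Q\subseteq P$.
\end{proof}

In the next theorem, the implication from (3) to (2) is essentially the fixed point theorem of \cite{JMP}. The point is that its converse holds.

\begin{thm}\label{thm:standard}
For any logic $\Ls$, the following are equivalent.
\begin{enumerate}
\item Every ground structure has a standard model.
\item Every compatible map has a fixed point.
\item $\Delta$ is the only inaccessible relation.
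\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{thm:box} with $\e=0$ shows that (3) implies (2), and Lemma~\ref{lem:jump} shows that (2) implies (1).

\medskip
\noindent\emph{(2) implies (3).} Let $\delta$ be inaccessible, and list the pairs $(l,u)\in\delta$ with $l\leq u$ as $(l_i,u_i)_{i\in I}$. For $x\in\Omega^I$, let
\[
R_x=\gen{\{(l_i,x_i):i\in I\}}\quad\text{and}\quad J_i(x)=\min\{t\in[l_i,u_i]:(u_i,t)\in R_x^\infty\}.
\]

To see that $J$ is compatible, suppose that $S\in\Rc$ contains $(x_j,y_j)$ for every $j$, and fix $i$. Exchanging $x$ with $y$ and $S$ with $S^{-1}$ if necessary, we may assume that $J_i(y)\leq J_i(x)$. We have $R_y\subseteq R_xS$, so $R_y^\infty\subseteq R_x^\infty S$ by Lemma~\ref{lem:core}. Hence there is a $t$ with $(u_i,t)\in R_x^\infty$ and $(t,J_i(y))\in S$. After applying $\kappa_{l_i,u_i}$, we may assume that $t\in[l_i,u_i]$. Then $t\geq J_i(x)\geq J_i(y)$, and so $(J_i(x),J_i(y))\in S$ by Lemma~\ref{lem:basic}(3).

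Let $x$ be a fixed point of $J$. Then $R_x$ contains both $(l_i,x_i)$ and $(u_i,x_i)$ for each $i$. As $\delta$ is symmetric, this gives $\delta\subseteq R_xR_x^{-1}$. By Lemma~\ref{lem:words}, $\delta\subseteq R_x$, and so $\delta\subseteq R_x^\infty$. Therefore $x_i=J_i(x)=l_i$ for all $i$. But then $R_x=\Delta$, and so $\delta=\Delta$.

\medskip
\noindent\emph{(1) implies (2).} Let $g:\Omega^I\to\Omega$ be compatible. For $a,b\in\Omega^I$, consider the pairs $(p(a),p(b))$, where $p$ is a polynomial in finitely many coordinates. Their closure belongs to $\Rc$ and contains each $(a_i,b_i)$, so it contains $(g(a),g(b))$. Choose polynomials $p_{a,b,n}$ with $p_{a,b,n}(a)\to g(a)$ and $p_{a,b,n}(b)\to g(b)$. Then for every $x$,
\[
g(x)=\sup_a\,\inf_b\,\inf_k\,\sup_{n\geq k}\,p_{a,b,n}(x).
\]
Indeed, taking $b=x$ shows that the right-hand side is at most $g(x)$, and taking $a=x$ shows that it is at least $g(x)$.

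Given a compatible map $J$, write each $J_i$ in this form and introduce a new variable for each subexpression. We obtain a system of equations, one for each variable $x_\nu$ with $\nu$ in some set $N\supseteq I$, any solution of which restricts to a fixed point of $J$. Each equation sets $x_\nu$ equal to a polynomial in finitely many variables, or to $\inf_{\lambda\in Y}x_\lambda$ or $\sup_{\lambda\in Y}x_\lambda$ for some non-empty $Y\subseteq N$.

Take unary predicate symbols $P_Y$ and $Q_Y$ for each non-empty $Y\subseteq N$, and form the sentences
\[
\alpha_Y=\inf_y\max(P_Y(y),y\rin y)\quad\text{and}\quad\beta_Y=\sup_y\min(Q_Y(y),y\rin y).
\]
Let $\varphi_\nu$ be obtained from the right-hand side of the $\nu$th equation by replacing an infimum over $Y$ with $\alpha_Y$, a supremum over $Y$ with $\beta_Y$, and each argument $x_\lambda$ of a polynomial with $\alpha_{\{\lambda\}}$. Let $t_\nu=\{x:\varphi_\nu\}$. Interpret $P_Y$ as $\min\Omega$ on $\{t_\lambda:\lambda\in Y\}$ and as $\max\Omega$ elsewhere, and interpret $Q_Y$ in the opposite way. If $m$ is a standard model over this ground structure, then $x_\nu=m(t_\nu,t_\nu)$ solves the system.
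\end{proof}

Together with the proof of Theorem~\ref{thm:main}, this gives a trichotomy. If $\Delta$ is the only inaccessible relation, then standard models always exist. If there are others but none of them is robust, then $\NC(\Ls)$ is consistent but some ground structure has no standard model. If one of them is robust, then $\NC(\Ls)$ is inconsistent.

\section{Logics on the unit interval}
\label{sec:examples}

From now on $\Omega=[0,1]$. Every unary polynomial has a fixed point and there is no classical minor. So inconsistency, period three, and the existence of a \L ukasiewicz minor are all equivalent. We write $\Ls(f_1,\dots,f_n)$ for the logic with connectives $\min$, $\max$, and $f_1,\dots,f_n$.

\subsection{Entropy}

The following is a classical result of interval dynamics, whose main part is due to Misiurewicz. See \cite[Chs.~3 and~4]{Ruette}.

\begin{fact}\label{fact:entropy}
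For a continuous $f:[0,1]\to[0,1]$, the following are equivalent.
\begin{enumerate}
\item $f$ has positive topological entropy.
\item There are $k\geq1$ and disjoint closed intervals $I_0$ and $I_1$ such that $f^k(I_0)$ and $f^k(I_1)$ both contain $I_0\cup I_1$.
\item Some iterate of $f$ has a point of period three.
\end{enumerate}
\end{fact}

Iterates of polynomials are polynomials, so $\NC(\Ls)$ is consistent if and only if every unary polynomial has zero entropy. For a single unary connective, only the connective itself needs to be examined.

\begin{thm}\label{thm:entropy}
For any continuous $f:[0,1]\to[0,1]$, $\NC(\Ls(f))$ is consistent if and only if $f$ has zero topological entropy.
\end{thm}
\begin{proof}
We have just seen that positive entropy implies inconsistency. For the converse we need the following.

\medskip
\noindent\emph{Claim.} If $p$ is a unary polynomial, $x<y$, and $p(x)\neq p(y)$, then there is a $k\geq0$ such that the interval $f^k([x,y])$ contains $p(x)$ and $p(y)$.

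\smallskip
\noindent\emph{Proof of claim.} Use induction on $p$. The cases of the identity, a constant, and $p=f\circ q$ are immediate. Suppose that $p=\min(q,r)$, and write $\{x,y\}=\{z,z'\}$ with $p(z)<p(z')$. We may assume that $p(z)=q(z)$. Then $q(z)=p(z)<p(z')\leq q(z')$, and the $k$ that works for $q$ works for $p$. The case of $\max$ is dual.\hfill$\square_{\text{claim}}$

\medskip
Suppose that $\NC(\Ls(f))$ is inconsistent, and let $\mu$ be a \L ukasiewicz minor. Choose $x_0<y_0<x_1<y_1$ with distinct $\mu$-values in $(0,1)$. Let $I_j=[x_j,y_j]$ and $K=[x_0,y_1]$. By Lemma~\ref{lem:transport} and the claim, there are $k_0$ and $k_1$ with $f^{k_j}(I_j)\supseteq K$. Since $I_j\subsetneq K$, both exponents are positive, and the same inclusion holds for every positive multiple of $k_j$. So Fact~\ref{fact:entropy}(2) holds with $k=k_0k_1$.
\end{proof}

The entropy of the logistic map $f_\lambda(x)=\lambda x(1-x)$ is a continuous non-decreasing function of $\lambda\in[0,4]$. It vanishes exactly when $\lambda\leq\lambda_\infty$, where $\lambda_\infty=3.5699\ldots$ is the limit of the period-doubling cascade \cite{dMvS,MT}.

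\begin{cor}
$\NC(\Ls(f_\lambda))$ is consistent if and only if $\lambda\leq\lambda_\infty$.\hfill$\qed$
\end{cor}

\subsection{Non-expansive connectives and conjunctions}

The first statement of the next proposition also follows from the theorem of Sine and Soardi \cite{Sine,Soardi}. The second says that no connective can be added.

\begin{prop}\label{prop:nonexpansive}
In the logic of all $1$-Lipschitz connectives, every ground structure has a standard model. Adding any other continuous connective makes comprehension inconsistent.
\end{prop}
\begin{proof}
Each relation $R_t=\{(x,y):|x-y|\leq t\}$ belongs to $\Rc$, and $R_t=R_{t/2}^{-1}R_{t/2}$. So an inaccessible relation is contained in $R_{2^{-n}}$ for every $n$ and must be $\Delta$. Theorem~\ref{thm:standard} gives the first statement.

Now add a connective $f$ with $|f(\xbar)-f(\ybar)|=\rho D$, where $D>0$ is the distance from $\xbar$ to $\ybar$ and $\rho>1$. The segment from $\xbar$ to $\ybar$ has a $1$-Lipschitz parametrization by $[0,D]$, so there is a unary polynomial $g$ with $|g(0)-g(D)|=\rho D$. Fix $N\geq1$ with $\rho\geq1+\frac1N$. For $n\geq N$, dividing $[0,D]$ into $n+1$ equal parts shows that $g$ takes some pair of points at distance $\frac D{n+1}$ to a pair at distance at least $\frac Dn$.

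Any pair of points can be taken by a $1$-Lipschitz connective to any pair whose points are no farther apart. Combining these maps for $n=2N-1,\dots,N$, we can take any pair at distance $\frac D{2N}$ to any pair at distance at most $\frac DN$. Apply Lemma~\ref{lem:glue} to $0<\frac D{2N}<\frac DN$.
\end{proof}

Let $\neg x=1-x$. Since $\neg$ is $1$-Lipschitz, the same argument shows that $\Ls(\neg)$ always has standard models. The other two cases of the trichotomy appear when a conjunction is added. Recall that the \emph{Hamacher product} is the continuous t-norm
\[
x*y=\frac{xy}{x+y-xy},\qquad 0*0=0.
\]

\begin{prop}\label{prop:products}\leavevmode
\begin{enumerate}
\item $\NC(\Ls(\neg,*))$ is consistent, but some ground structure has no standard model.
\item $\NC(\Ls(\neg,\cdot))$ is inconsistent, where $\cdot$ is ordinary multiplication.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), consider the order-reversing homeomorphism $\omega(x)=\frac{1-x}x$ from $[0,1]$ to $[0,\infty]$. It satisfies $\omega(x*y)=\omega(x)+\omega(y)$ and $\omega(\neg x)=1/\omega(x)$. So for each real $t\geq1$, the relation
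\[
S_t=\{(x,y):\omega(x)\leq t\,\omega(y)\text{ and }\omega(y)\leq t\,\omega(x)\}
\]
belongs to $\Rc$. If there were a \L ukasiewicz minor, Lemma~\ref{lem:transport} would give $0<a<b<c<1$ and a polynomial taking $(a,b)$ to $(a,c)$. This polynomial would not preserve $S_t$ for $t=\omega(a)/\omega(b)$. Hence comprehension is consistent.

On the other hand, following Restall \cite{Restall}, consider the equations
\[
x_0=\neg\inf_nx_n,\qquad x_{n+1}=x_n*x_n\quad(n\in\Nb).
\]
If $x_0<1$, then $\omega(x_n)=2^n\omega(x_0)$ tends to $\infty$, so $\inf_nx_n=0$ and $x_0=1$. If $x_0=1$, then every $x_n$ is $1$, so $x_0=0$. The right-hand sides therefore define a compatible map with no fixed point, and Theorem~\ref{thm:standard} applies.

For (2), let $0<y<r<z<1$. The polynomials $p_k(x)=(1-x^k)^{\lceil r^{-k}\rceil}$ satisfy $p_k(y)\to1$ and $p_k(z)\to0$. Composing $\neg p_k$ or $p_k$ with a retraction, for suitable $r$ and large $k$, we get polynomials taking $(\frac14,\frac12)$ to $(\frac12,\frac34)$ and $(\frac12,\frac34)$ to $(\frac34,\frac14)$. By Lemma~\ref{lem:glue}, some unary polynomial has period three.
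\end{proof}

\end{document}
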